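\documentclass[11pt, leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{mathtools}
\usepackage[parfill]{parskip}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{assumptionD}{Assumption D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Cont}{\mathrm{C}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\ddt}{\,\frac{\mathrm{d}t}{t}}
\newcommand{\ddxt}{\,\frac{\mathrm{d}x\,\mathrm{d}t}{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
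\newcommand{\cC}{\mathcal{C}}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{D}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{tr}

\title[A short proof of the Robin square root estimate]{A short proof of the Kato square root estimate \\ with Robin boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bechtel and Ros\'en on the square root of $-\Div(A\nabla)$ under Robin boundary conditions on a bounded, locally uniform open set. By extending the $Tb$ test functions beyond the domain, we carry out the harmonic analysis in $\R^n$, with ordinary dyadic cubes and the Fourier transform. The only input beyond textbook material is a Sobolev extension operator. In particular, no case of the Kato estimate is assumed.
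\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For an elliptic operator $L=-\Div(A\nabla)$ with bounded, measurable, complex coefficients, the square root problem of Kato~\cite{Kato61} asks whether
\begin{equation}
\label{eq:intro}
\|\sqrt{L}u\|_{\L^2(\R^n)}\approx\|\nabla u\|_{\L^2(\R^n)}.
\end{equation}
Auscher, Hofmann, Lacey, McIntosh and Tchamitchian~\cite{AHLMT} showed that it does. Versions with Dirichlet, Neumann and mixed boundary conditions followed, first on Lipschitz domains~\cite{AT03,AKM} and later on locally uniform domains~\cite{BEH,BHSTW}.

Recently, Bechtel and Ros\'en~\cite{BR} treated the Robin condition $\nu\cdot A\nabla u+bu=0$ on a $d$-dimensional part of the boundary of a bounded, locally uniform set $D$, for a possibly unbounded function $b$. Their result is Theorem~\ref{thm:main} below. Their proof works inside $D$, and this requires substitutes for the Euclidean tools. Dyadic cubes are replaced by Christ's cubes, whose boundaries are controlled through porosity. Convolutions are replaced by resolvents of a Robin Laplacian, whose fractional powers are studied through interpolation of Bessel potential spaces on $D$ and Sneiberg's lemma.

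The identity $\dom(\sqrt L)=\W^{1,2}(D)$ can also be obtained from the Neumann theorem of~\cite{BEH} and a perturbation result of Arendt and Monniaux~\cite[Prop.~2.5]{AM}. This leaves the difficulty inside the Neumann theorem, whose proof rests on the same kind of machinery. The shorter proof in~\cite{BHSTW} still relies on dyadic structures in $D$ and on porosity.

The proof given here includes the Neumann case and needs none of these tools. It rests on three observations.
\begin{enumerate}[(1)]
\item A function on $\R^n$ can be restricted to $D$ before a resolvent is applied to it, and the result can be extended by zero. Hence the principal part approximation can be done in $\R^n$. It follows from Taylor's formula and Plancherel's theorem, with no smoothing operator and no further use of geometry (Proposition~\ref{prop:ppa}).
\item A $Tb$ test function is a truncated linear function plus a small correction, and only the correction depends on $D$. If we extend the correction by a Sobolev extension operator, we obtain a test function for a Euclidean cube, however this cube meets $D$ (Proposition~\ref{prop:test}).
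\item A small multiple of this test function has mean square distance less than $1$ from a constant unit vector. The stopping time argument then reduces to the weak form of Carleson's lemma (Proposition~\ref{prop:carleson}).
\end{enumerate}

The overall scheme is that of~\cite{AHLMT}, which builds on~\cite{AT98}. From there we take the reduction to a Carleson measure, the use of resolvents to build test functions, the bound for averages of gradients, and the decomposition of $\C^n$ into sectors. The comparison with affine functions is in the spirit of Dorronsoro~\cite{Dorronsoro}. That the boundary term is of lower order is the idea behind both~\cite[Prop.~2.5]{AM} and the reduction to the interior in~\cite{BR}.

We quote the extension theorem (Proposition~\ref{prop:extension}) and textbook facts: form methods and square roots of maximal accretive operators, Poincar\'e's inequality on balls, Plancherel's theorem and the dyadic maximal theorem. Everything else is proved below.

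\section{Geometry and function spaces}
\label{sec:geometry}

Let $n\geq2$ and $d\in(n-2,n)$, and let $\sigma$ be the $d$-dimensional Hausdorff measure. As in~\cite{BR}, we write $\iint$ for volume integrals and $\int$ for boundary integrals, and we work in the following setting.

\begin{assumptionD}
The set $D\subseteq\R^n$ is open and bounded, $\Gamma\subseteq\partial D$ is a Borel set, and the following hold.
\begin{enumerate}[(i)]
\item $D$ is \emph{locally uniform}: there are $\eps_0\in(0,1]$ and $\delta_0,c_0>0$ such that each component of $D$ has diameter at least $c_0$, and any $x,y\in D$ with $0<|x-y|<\delta_0$ are joined by a curve in $D$ of length at most $|x-y|/\eps_0$ whose points $z$ satisfy
\[
\dist(z,\partial D)\geq\eps_0\frac{|z-x|\,|z-y|}{|x-y|}.
\]
\item $\Gamma$ is a \emph{$d$-set}: $\sigma(\Gamma\cap\B(x,r))\approx r^d$ for $x\in\Gamma$ and $0<r\leq1$.
\end{enumerate}
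\end{assumptionD}

We write $\|\cdot\|_2$ for the $\L^2$ norm over $D$ or $\R^n$, according to where the function is defined, and $\langle\cdot,\cdot\rangle$ for the inner product of $\L^2(D)$. The dot product on $\C^n$ is bilinear, and $(f)_E$ is the average of $f$ over $E$. Put $V\coloneqq\W^{1,2}(D)$ and
\[
\|u\|_{V_t}^2\coloneqq\|u\|_2^2+t^2\|u\|_V^2,\qquad t>0.
\]

The following extension theorem goes back to Jones~\cite{Jones}. In this form it is \cite[Thm.~1.2]{BBHT} with empty Dirichlet part.

\begin{proposition}[Extension operator]
\label{prop:extension}
There is a bounded linear operator $\cE\colon\L^2(D)\to\L^2(\R^n)$ with $(\cE u)|_D=u$ that restricts to a bounded operator $V\to\W^{1,2}(\R^n)$.
\end{proposition}

In particular, $V\cap\Cont(\overline D)$ is dense in $V$. We also need the two measure bounds
\begin{equation}
\label{eq:measure}
|D\cap\B(x,r)|\gtrsim r^n,\qquad \sigma(\Gamma\cap\B(y,r))\lesssim r^d,\qquad x\in\overline D,\ y\in\R^n,\ 0<r\leq\tfrac12.
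\end{equation}
The second follows from (ii) by doubling the radius. For the first, we may assume $x\in D$ and $r<\min(\delta_0,c_0/2)$. The component of $x$ contains a point at distance $r$ from $x$. The curve leading there contains a point $z$ with $|z-x|=r/2$, and (i) gives $\B(z,\eps_0r/4)\subseteq D\cap\B(x,r)$.

The next lemma is a standard trace inequality, compare~\cite{JW}.

\begin{lemma}[Trace operator]
\label{lem:trace}
Let $q\in[2,\infty)$ and suppose that $s\coloneqq\frac n2-\frac dq<1$. Then the map $u\mapsto u|_\Gamma$ extends from $V\cap\Cont(\overline D)$ to a bounded operator $\Tr\colon V\to\L^q(\Gamma)$, and
\[
\|\Tr u\|_{\L^q(\Gamma)}\lesssim t^{-s}\|u\|_{V_t},\qquad u\in V,\ 0<t\leq\tfrac12.
\]
\end{lemma}

\begin{proof}
For $g\in\L^2(\R^n)$ and $r\leq\frac12$, put $m_rg(x)\coloneqq r^{-n/2}\|g\|_{\L^2(\B(x,r))}$. Clearly $m_rg\leq r^{-n/2}\|g\|_2$, and Fubini's theorem with~\eqref{eq:measure} gives $\|m_rg\|_{\L^2(\Gamma)}\lesssim r^{(d-n)/2}\|g\|_2$. Together, these bounds yield
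\[
\|m_rg\|_{\L^q(\Gamma)}\lesssim r^{-s}\|g\|_2.
\]
Let $u\in V\cap\Cont(\overline D)$ and $u_r(x)\coloneqq(u)_{D\cap\B(x,r)}$ for $x\in\Gamma$. By~\eqref{eq:measure} and Poincar\'e's inequality for $\cE u$ on $\B(x,r)$,
\[
|u_r|\lesssim m_r(\ind_Du),\qquad|u_r-u_{r/2}|\lesssim r\,m_r(|\nabla\cE u|).
\]
Since $u_r\to u$ on $\Gamma$ as $r\to0$, telescoping over $r=2^{-k}t$, $k\geq0$, gives
\[
\|u\|_{\L^q(\Gamma)}\lesssim t^{-s}\|u\|_2+t^{1-s}\|u\|_V.
\]
The claim follows by density.
\end{proof}

\section{Elliptic operators with Robin boundary conditions}
\label{sec:elliptic}

Let $A\in\L^\infty(D;\C^{n\times n})$ and $b\in\L^{\tilde q}(\Gamma)$, where $\tilde q\in(\frac{d}{d+2-n},\infty]$. Define $q$ by $\frac1{\tilde q}+\frac2q=1$. Then $\frac{n-2}{d}<\frac2q\leq1$, so that $q\in[2,\infty)$ and $s\coloneqq\frac n2-\frac dq\in(0,1)$. The Robin form on $V$ is $a\coloneqq a_0+\beta$, where
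\[
a_0(u,v)\coloneqq\iint_DA\nabla u\cdot\overline{\nabla v}\d x,\qquad\beta(u,v)\coloneqq\int_\Gamma b\,\Tr u\,\overline{\Tr v}\d\sigma.
\]
H\"older's inequality gives
\begin{equation}
\label{eq:beta}
|\beta(u,v)|\leq\|b\|_{\tilde q}\|\Tr u\|_{\L^q(\Gamma)}\|\Tr v\|_{\L^q(\Gamma)},
\end{equation}
so $a$ is bounded by Lemma~\ref{lem:trace}. We assume that, for some $\lambda>0$,
\begin{equation}
\label{eq:garding}
\tag{E}
\Re a(u,u)\geq\lambda\|u\|_V^2,\qquad u\in V.
\end{equation}
From now on, constants may depend on $D$, $\Gamma$, $\tilde q$, $\|A\|_\infty$, $\|b\|_{\tilde q}$ and $\lambda$, and on nothing else.

Let $L$ be the operator in $\L^2(D)$ associated with $a$. Thus, $u\in\dom(L)$ and $Lu=f$ if and only if $u\in V$ and $a(u,v)=\langle f,v\rangle$ for all $v\in V$. We use the following standard facts, see~\cite{Kato,Haase}. The operator $L$ is maximal accretive, and $L^*$ is the operator with coefficients $A^*$ and $\overline b$, which satisfy the same assumptions. The space $\dom(L)$ is dense in $V$ and is a core for the maximal accretive square root $\sqrt L$. Finally, $(\sqrt L)^*=\sqrt{L^*}$ and
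\begin{equation}
\label{eq:sqrt}
\sqrt L\,u=\frac{16}{\pi}\int_0^\infty t^3L^2(1+t^2L)^{-3}u\ddt,\qquad u\in\dom(L).
\end{equation}

\begin{theorem}[Kato square root property, \cite{BR}]
\label{thm:main}
Let $(D,\Gamma)$ satisfy Assumption~D. Let $A\in\L^\infty(D;\C^{n\times n})$ and $b\in\L^{\tilde q}(\Gamma)$ with $\tilde q\in(\frac d{d+2-n},\infty]$, and assume~\eqref{eq:garding}. Then $\dom(\sqrt L)=\W^{1,2}(D)$ and
\[
\|\sqrt L\,u\|_{\L^2(D)}\approx\|u\|_{\W^{1,2}(D)}\approx\sqrt{\Re a(u,u)},\qquad u\in\W^{1,2}(D).
\]
The coefficients enter the implicit constants only through $\|A\|_\infty$, $\|b\|_{\tilde q}$ and $\lambda$.
\end{theorem}

\subsection{The Neumann resolvent}

With $\lambda_0\coloneqq\min(1,\lambda)$, condition~\eqref{eq:garding} gives
\begin{equation}
\label{eq:coercive_robin}
\|v\|_2^2+t^2\Re a(v,v)\geq\lambda_0\|v\|_{V_t}^2,\qquad v\in V,\ t>0.
\end{equation}
By~\eqref{eq:beta} and Lemma~\ref{lem:trace}, we have $t^2|\beta(v,v)|\lesssim t^{2-2s}\|v\|_{V_t}^2$ for $t\leq\frac12$. As $s<1$, we can fix a power of two $t_0\leq\frac12$ such that
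\begin{equation}
\label{eq:coercive}
\|v\|_2^2+t^2\Re a_0(v,v)\geq\tfrac12\lambda_0\|v\|_{V_t}^2,\qquad v\in V,\ 0<t\leq t_0.
\end{equation}
Hence, the Lax--Milgram lemma justifies the following definition.

\begin{definition}
For $0<t\leq t_0$ and $f\in\L^2(D)$, let $N_tf\in V$ be the solution of
\begin{equation}
\label{eq:N}
\langle N_tf,v\rangle+t^2a_0(N_tf,v)=\langle f,v\rangle,\qquad v\in V,
\end{equation}
and put $T_tf\coloneqq t^{-1}(f-N_tf)$.
\end{definition}

By~\eqref{eq:coercive}, the operators $N_t$ and $tT_t$ are uniformly bounded on $\L^2(D)$, and they depend continuously on $t$. If $u\in V$, then $T_tu\in V$ solves
\begin{equation}
\label{eq:T}
\langle T_tu,v\rangle+t^2a_0(T_tu,v)=t\,a_0(u,v),\qquad v\in V.
\end{equation}
Taking $v=T_tu$ and using~\eqref{eq:coercive}, we find
\begin{equation}
\label{eq:energy}
\|T_tu\|_{V_t}\lesssim\|\nabla u\|_2,\qquad u\in V.
\end{equation}
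In particular, $T_t1=0$.

\subsection{Off-diagonal estimates}

We need just one weighted bound, which follows by Davies' method~\cite{Davies}.

\begin{proposition}[Off-diagonal estimate]
\label{prop:ODE}
There is $c>0$ such that, for all $z\in\R^n$, $0<t\leq t_0$ and $f\in\L^2(D)$,
\[
\iint_D|T_tf|^2\e^{-c|x-z|/t}\d x\lesssim t^{-2}\iint_D|f|^2\e^{-c|x-z|/t}\d x.
\]
\end{proposition}

\begin{proof}
Put $\phi(x)\coloneqq-c|x-z|/(2t)$ and $w\coloneqq\e^\phi N_tf\in V$. Testing~\eqref{eq:N} with $v=\e^\phi w$ gives
\[
\|w\|_2^2+t^2\iint_DA(\nabla w-w\nabla\phi)\cdot\overline{(\nabla w+w\nabla\phi)}\d x=\langle\e^\phi f,w\rangle.
\]
Since $t|\nabla\phi|\leq c$, the left-hand side differs from $\|w\|_2^2+t^2a_0(w,w)$ by at most $(c+c^2)\|A\|_\infty\|w\|_{V_t}^2$. For small $c$, we deduce $\|w\|_2\lesssim\|\e^\phi f\|_2$ from~\eqref{eq:coercive}. The claim follows because $\e^\phi T_tf=t^{-1}(\e^\phi f-w)$.
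\end{proof}

\section{Reduction to a Carleson measure estimate}
\label{sec:reduction}

\subsection{Reduction to a quadratic estimate}

Our goal will be the estimate
\begin{equation}
\label{eq:QE}
\tag{QE}
\int_0^{t_0}\|T_tu\|_2^2\ddt\lesssim\|u\|_V^2,\qquad u\in V,
\end{equation}
in which the boundary term no longer appears.

\begin{lemma}
\label{lem:reduction}
If~\eqref{eq:QE} holds, then $\|\sqrt L\,u\|_2\lesssim\|u\|_V$ for all $u\in\dom(L)$.
\end{lemma}

\begin{proof}
Write $J_t\coloneqq(1+t^2L)^{-1}$, which is a contraction on $\L^2(D)$.

\textbf{Step 1}: removing the boundary term.

Let $t\leq t_0$. The function $tLJ_tu=t^{-1}(u-J_tu)\in V$ solves~\eqref{eq:T} with $a$ in place of $a_0$. Therefore, $w\coloneqq tLJ_tu-T_tu$ satisfies
\[
\langle w,v\rangle+t^2a(w,v)=t\,\beta(u-tT_tu,v),\qquad v\in V.
\]
By~\eqref{eq:energy}, we have $\|u-tT_tu\|_V\lesssim\|u\|_V$. Taking $v=w$ and using~\eqref{eq:coercive_robin}, \eqref{eq:beta} and Lemma~\ref{lem:trace}, we get $\|w\|_{V_t}^2\lesssim t^{1-s}\|u\|_V\|w\|_{V_t}$. Thus,
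\[
\|tLJ_tu-T_tu\|_2\lesssim t^{1-s}\|u\|_V,\qquad0<t\leq t_0.
\]
For $t>t_0$ we use $\|tLJ_tu\|_2\leq2t^{-1}\|u\|_2$. Since $s<1$, these two bounds and~\eqref{eq:QE} give
\begin{equation}
\label{eq:QE_robin}
\int_0^\infty\|tLJ_tu\|_2^2\ddt\lesssim\|u\|_V^2.
\end{equation}

\textbf{Step 2}: duality.

We check directly the special case of McIntosh's quadratic estimates~\cite{McIntosh} that we need. Let $g\in\L^2(D)$ and $v_t\coloneqq(J_t^*)^2g$. By accretivity of $L^*$,
\[
-\frac{\mathrm{d}}{\mathrm{d}t}\|J_t^*g\|_2^2=4t\Re\langle L^*v_t,v_t+t^2L^*v_t\rangle\geq4t^3\|L^*v_t\|_2^2.
\]
Integration gives $\int_0^\infty\|t^2L^*v_t\|_2^2\ddt\leq\frac14\|g\|_2^2$. Now~\eqref{eq:sqrt}, the Cauchy--Schwarz inequality and~\eqref{eq:QE_robin} yield
\[
|\langle\sqrt L\,u,g\rangle|=\frac{16}\pi\Bigl|\int_0^\infty\langle tLJ_tu,t^2L^*v_t\rangle\ddt\Bigr|\lesssim\|u\|_V\|g\|_2.\qedhere
\]
\end{proof}

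\subsection{Dyadic averages}

Let $\Box$ be the family of the usual half-open dyadic cubes $Q\subseteq\R^n$ of sidelength $\ell(Q)\leq t_0$. For $0<t\leq t_0$, let $\Box_t$ consist of those with $\ell(Q)/2<t\leq\ell(Q)$, and put $E_tg\coloneqq(g)_Q$ on each $Q\in\Box_t$. Write $R(Q)\coloneqq Q\times(0,\ell(Q)]$. The Carleson norm of a Borel measure $\nu$ on $\R^n\times(0,t_0]$ is
\[
\|\nu\|_\cC\coloneqq\sup_{Q\in\Box}\frac{\nu(R(Q))}{|Q|}.
\]
We recall two classical lemmas with their proofs. It will matter that the first inequality below has constant exactly $1$.

\begin{lemma}[Carleson's lemma]
\label{lem:carleson}
If $\|\nu\|_\cC<\infty$, $g\in\L^2(\R^n)^n$ and $\tau>0$, then
\begin{align}
\label{eq:weak}
\nu\bigl(\{(x,t)\colon|E_tg(x)|>\tau\}\bigr)&\leq\tau^{-2}\|\nu\|_\cC\|g\|_2^2,\\
\label{eq:strong}
\iiint|E_tg(x)|^2\d\nu(x,t)&\lesssim\|\nu\|_\cC\|g\|_2^2.
\end{align}
\end{lemma}

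\begin{proof}
Let $Q_j$ be the maximal cubes in $\Box$ with $|(g)_{Q_j}|>\tau$. They are disjoint, and the boxes $R(Q_j)$ cover the set in~\eqref{eq:weak}. So this set has measure at most $\|\nu\|_\cC\sum_j|Q_j|$. As $\tau^2|Q_j|\leq\iint_{Q_j}|g|^2$, we obtain~\eqref{eq:weak}. Also, $\sum_j|Q_j|\leq|\{Mg>\tau\}|$, where $M$ is the dyadic maximal operator. Integrating against $2\tau\d\tau$ and using $\|Mg\|_2\lesssim\|g\|_2$ gives~\eqref{eq:strong}.
\end{proof}

\begin{lemma}[Averages of gradients]
\label{lem:average}
If $Q\in\Box$, $0<r\leq\ell(Q)$ and $G\in\W^{1,2}(\R^n)$, then
\[
|Q|\,|(\nabla G)_Q|^2\lesssim\frac r{\ell(Q)}\iint_Q\bigl(r^{-2}|G|^2+|\nabla G|^2\bigr)\d x.
\]
\end{lemma}

\begin{proof}
With $\psi\coloneqq\min(1,\dist(\cdot,\R^n\setminus Q)/r)$, integration by parts gives
\[
\iint_Q\nabla G\d x=\iint_Q\bigl((1-\psi)\nabla G-G\nabla\psi\bigr)\d x.
\]
The last integrand is bounded by $|\nabla G|+r^{-1}|G|$ and vanishes outside a set of measure at most $2nr|Q|/\ell(Q)$. Apply the Cauchy--Schwarz inequality.
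\end{proof}

\subsection{Principal part approximation}

If $f\in\L^2_{\mathrm{loc}}(\R^n)$, then $T_tf$ denotes the function $T_t(f|_D)$, extended by zero to $\R^n$. This makes sense because $D$ is bounded.

\begin{definition}[Principal part]
With the coordinate functions $x_1,\dots,x_n$, put
\[
\gamma_t\coloneqq(T_tx_1,\dots,T_tx_n)\in\L^2(\R^n)^n,\qquad0<t\leq t_0.
\]
\end{definition}

Since $t\mapsto\gamma_t$ is continuous in $\L^2$, we may take $\gamma_t(x)$ to be Borel measurable in $(x,t)$. Since $T_t1=0$, the operator $T_t$ maps an affine function with gradient $\xi$ to $\gamma_t\cdot\xi$.

\begin{proposition}[Principal part approximation]
\label{prop:ppa}
For $U\in\W^{1,2}(\R^n)$, the error $S_tU\coloneqq T_tU-\gamma_t\cdot E_t\nabla U$ satisfies
\[
\int_0^{t_0}\|S_tU\|_2^2\ddt\lesssim\|\nabla U\|_2^2.
\]
\end{proposition}

\begin{proof}
For $Q\in\Box_t$ and $z\in Q$, the weight in Proposition~\ref{prop:ODE} is bounded below on $Q$. Hence,
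\begin{equation}
\label{eq:local}
\iint_Q|T_tf|^2\d x\lesssim t^{-2}\iint_{\R^n}|f(z+h)|^2\e^{-c|h|/t}\d h.
\end{equation}

\textbf{Step 1}: a bound for high frequencies.

Taking $f(x)=x_j-z_j$ in~\eqref{eq:local} gives $\iint_Q|\gamma_t|^2\lesssim|Q|$ for $Q\in\Box_t$. Consequently,
\[
\|S_tU\|_2\lesssim t^{-1}\|U\|_2+\|E_t\nabla U\|_2.
\]
In particular, $S_t\colon\W^{1,2}(\R^n)\to\L^2(\R^n)$ is bounded. Summing Lemma~\ref{lem:average} over $Q\in\Box_t$, we find
\begin{equation}
\label{eq:high}
\|S_tU\|_2^2\lesssim\frac rt\bigl(r^{-2}\|U\|_2^2+\|\nabla U\|_2^2\bigr),\qquad0<r\leq t.
\end{equation}

\textbf{Step 2}: a bound for low frequencies.

Suppose that $U$ is smooth and $\nabla^2U\in\L^2$. By Taylor's formula and Minkowski's inequality, the remainder
\[
\rho(z,h)\coloneqq U(z+h)-U(z)-h\cdot\nabla U(z)
\]
satisfies $\|\rho(\cdot,h)\|_2\leq|h|^2\|\nabla^2U\|_2$. The operator $T_t$ maps the function $x\mapsto\rho(z,x-z)$ to $T_tU-\gamma_t\cdot\nabla U(z)$. On a cube $Q\in\Box_t$, the average of the latter function over $z\in Q$ is $S_tU$. Thus, Jensen's inequality and~\eqref{eq:local} give
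\[
\iint_Q|S_tU|^2\d x\lesssim t^{-n-2}\iint_Q\iint_{\R^n}|\rho(z,h)|^2\e^{-c|h|/t}\d h\d z.
\]
Summing over $Q\in\Box_t$ yields
\begin{equation}
\label{eq:low}
\|S_tU\|_2^2\lesssim t^{-n-2}\|\nabla^2U\|_2^2\iint_{\R^n}|h|^4\e^{-c|h|/t}\d h\lesssim t^2\|\nabla^2U\|_2^2.
\end{equation}

\textbf{Step 3}: summation.

Write $U=\sum_{j\in\Z}U_j$ in $\W^{1,2}(\R^n)$, where $\widehat{U_j}$ is the restriction of $\widehat U$ to $\{2^j\leq|\zeta|<2^{j+1}\}$. To $U_j$ we apply~\eqref{eq:low} if $2^jt\leq1$, and~\eqref{eq:high} with $r=2^{-j}$ otherwise. By Plancherel's theorem,
\[
\|S_tU_j\|_2\lesssim\omega(2^jt)\|\nabla U_j\|_2,\qquad\omega(\tau)\coloneqq\min(\tau,\tau^{-1/2}).
\]
Since $\sum_j\omega(2^jt)\lesssim1$, the Cauchy--Schwarz inequality gives
\[
\|S_tU\|_2^2\lesssim\sum_j\omega(2^jt)\|\nabla U_j\|_2^2.
\]
Integrate in $t$, using $\int_0^\infty\omega(t)\ddt<\infty$ and $\sum_j\|\nabla U_j\|_2^2=\|\nabla U\|_2^2$.
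\end{proof}

\section{The Carleson measure estimate}
\label{sec:carleson}

It remains to bound the Carleson norm of $\mathrm{d}\mu\coloneqq|\gamma_t(x)|^2\ddxt$. The test functions below are defined on all of $\R^n$, and the cube $Q$ may lie in any position relative to $D$.

\begin{proposition}[Test functions]
\label{prop:test}
There is a constant $\theta\in(0,1)$ such that, for every $Q\in\Box$ and every unit vector $\xi\in\C^n$, some $g\in\L^2(\R^n)^n$ satisfies
\begin{enumerate}[(a)]
\item $\iint_Q|g-\xi|^2\d x\leq\theta^4|Q|$,
\item $\iiint_{R(Q)}|\gamma_t\cdot E_tg|^2\ddxt\lesssim|Q|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $x_Q$ be the center of $Q$. Multiplying $\xi\cdot(x-x_Q)$ by a cutoff function, we obtain $\Phi\in\Cont_0^\infty(\R^n)$ with $\nabla\Phi=\xi$ on $Q$ and $\|\nabla\Phi\|_2^2\lesssim|Q|$. For $\eps\in(0,1)$ to be chosen, put
\[
r\coloneqq\eps\ell(Q),\qquad w\coloneqq T_r(\Phi|_D)\in V,\qquad G\coloneqq\cE w,\qquad F\coloneqq\Phi-rG.
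\]
Then $F\in\W^{1,2}(\R^n)$ extends $N_r(\Phi|_D)$. By Proposition~\ref{prop:extension} and~\eqref{eq:energy},
\begin{equation}
\label{eq:G}
\|G\|_2^2+r^2\|\nabla G\|_2^2\lesssim\|w\|_{V_r}^2\lesssim|Q|,
\end{equation}
uniformly in $\eps$. Hence, $\|\nabla F\|_2^2\leq K|Q|$ for a constant $K\geq1$. Moreover, Lemma~\ref{lem:average} and~\eqref{eq:G} give
\[
|(\nabla F)_Q-\xi|^2=r^2|(\nabla G)_Q|^2\lesssim\eps.
\]
Fix the constant $\eps$ so small that $|(\nabla F)_Q-\xi|\leq\frac14$. Then $\Re\bigl((\nabla F)_Q\cdot\overline\xi\bigr)\geq\frac34$.

Now put $\kappa\coloneqq1/(2K)$ and $g\coloneqq\kappa\nabla F$. Expanding the square gives
\[
\frac1{|Q|}\iint_Q|g-\xi|^2\d x\leq\kappa^2K-\tfrac32\kappa+1=1-\kappa.
\]
This is (a) with $\theta\coloneqq(1-\kappa)^{1/4}$.

For (b), note that $a_0(F|_D,v)=r^{-1}\langle w,v\rangle$ for $v\in V$, by~\eqref{eq:N}. Comparing~\eqref{eq:T} with~\eqref{eq:N}, we see that $T_tF=\frac trN_tw$ on $D$. So $\|T_tF\|_2^2\lesssim(t/r)^2|Q|$, and Proposition~\ref{prop:ppa} yields
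\[
\iiint_{R(Q)}|\gamma_t\cdot E_t\nabla F|^2\ddxt\leq2\int_0^{\ell(Q)}\bigl(\|T_tF\|_2^2+\|S_tF\|_2^2\bigr)\ddt\lesssim(\eps^{-2}+K)|Q|.\qedhere
\]
\end{proof}

\begin{proposition}[Carleson measure]
\label{prop:carleson}
We have $\|\mu\|_\cC\lesssim1$.
\end{proposition}

\begin{proof}
Put $\eta\coloneqq(1-\theta)/2$, and fix a finite $\eta$-dense subset $\Xi$ of the unit sphere of $\C^n$. For every $\zeta\in\C^n\setminus\{0\}$, some $\xi\in\Xi$ lies within distance $\eta$ of $\overline\zeta/|\zeta|$, and then $|\zeta\cdot\xi|\geq(1-\eta)|\zeta|$. For $\xi\in\Xi$ and $\delta>0$, let $\nu$ be the restriction of $\mu$ to
\[
\Omega\coloneqq\bigl\{(x,t)\colon t>\delta,\ |\gamma_t(x)\cdot\xi|\geq(1-\eta)|\gamma_t(x)|\bigr\}.
\]
By monotone convergence, it suffices to prove $\|\nu\|_\cC\lesssim1$ uniformly in $\xi$ and $\delta$. This norm is finite, because $\nu$ has finite mass by~\eqref{eq:energy} and vanishes on $R(Q)$ whenever $\ell(Q)\leq\delta$.

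Let $Q\in\Box$, and take $g$ from Proposition~\ref{prop:test}. On $R(Q)$ we have $E_tg-\xi=E_t(\ind_Q(g-\xi))$. By~\eqref{eq:weak} and (a), the part of $R(Q)$ where $|E_tg-\xi|>\theta$ has $\nu$-measure at most $\theta^2\|\nu\|_\cC|Q|$. On the rest of $R(Q)\cap\Omega$,
\[
|\gamma_t\cdot E_tg|\geq|\gamma_t\cdot\xi|-\theta|\gamma_t|\geq\eta|\gamma_t|.
\]
By (b), this part has $\nu$-measure at most $C|Q|$ for a constant $C$. Taking the supremum over $Q$, we arrive at
\[
\|\nu\|_\cC\leq\theta^2\|\nu\|_\cC+C.
\]
Since $\theta<1$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u\in V$ and $U\coloneqq\cE u$. By Proposition~\ref{prop:ppa}, Proposition~\ref{prop:carleson} and~\eqref{eq:strong},
\[
\int_0^{t_0}\|T_tu\|_2^2\ddt\leq2\int_0^{t_0}\|S_tU\|_2^2\ddt+2\iiint|E_t\nabla U|^2\d\mu\lesssim\|\nabla U\|_2^2\lesssim\|u\|_V^2.
\]
This is~\eqref{eq:QE}, so Lemma~\ref{lem:reduction} applies. As $\dom(L)$ is dense in $V$ and $\sqrt L$ is closed, we obtain $V\subseteq\dom(\sqrt L)$ and $\|\sqrt L\,u\|_2\lesssim\|u\|_V$ on $V$. The same holds for $L^*$.

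The converse is the duality argument of Lions~\cite{Lions}. For $u\in\dom(L)$,
\[
\lambda\|u\|_V^2\leq\Re\langle Lu,u\rangle=\Re\langle\sqrt L\,u,\sqrt{L^*}\,u\rangle\lesssim\|\sqrt L\,u\|_2\|u\|_V.
\]
Since $\dom(L)$ is a core for $\sqrt L$, it follows that $\dom(\sqrt L)\subseteq V$ and $\|u\|_V\lesssim\|\sqrt L\,u\|_2$ on $\dom(\sqrt L)$. Finally, $\Re a(u,u)\approx\|u\|_V^2$ by~\eqref{eq:garding} and boundedness of $a$.
\end{proof}

\begin{remark}[Extension domains]
Assumption~D entered only through~\eqref{eq:measure} and Proposition~\ref{prop:extension}. Moreover, the $\L^2$ bound for $\cE$ was used only in~\eqref{eq:G}, where it can be avoided as follows. Put $H\coloneqq\cE w$ and $D_r\coloneqq\{y\colon\dist(y,D)<r\}$. For $y\in D_r$, the set of $h\in\B(0,2r)$ with $y+h\in D$ has measure $\gtrsim r^n$. Average the inequality
\[
|H(y)|^2\leq2|w(y+h)|^2+2|H(y+h)-H(y)|^2
\]
over these $h$ and integrate in $y$. This gives $\|H\|_{\L^2(D_r)}\lesssim\|w\|_2+r\|\nabla H\|_2$, so that $G\coloneqq(1-\dist(\cdot,D)/r)_+H$ is an extension of $w$ satisfying~\eqref{eq:G}.

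Hence, Theorem~\ref{thm:main} holds for every bounded open set $D$ with a bounded extension operator $\W^{1,2}(D)\to\W^{1,2}(\R^n)$, provided that~\eqref{eq:measure} holds. For connected $D$, the first bound in~\eqref{eq:measure} is a consequence of the extension property~\cite{HKT}.
\end{remark}

\end{document}
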